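\documentclass[a4paper]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,mathtools}
\usepackage{hyperref}

\newcommand{\DWL}{\textsf{\upshape DeepWL}}
\newcommand{\WL}{\textsf{\upshape WL}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\scc}{{\operatorname{scc}}}
\newcommand{\El}{E_{\operatorname{left}}}
\newcommand{\Er}{E_{\operatorname{right}}}
\newcommand{\addpair}{\texttt{addPair}}
\newcommand{\contract}{\texttt{contract}}
\newcommand{\create}{\texttt{create}}
\newcommand{\forget}{\texttt{forget}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\CG}{{\mathcal G}}
\newcommand{\CI}{{\mathcal I}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem*{theo*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{exa}[theo]{Example}
\theoremstyle{remark}
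\newtheorem{rem}[theo]{Remark}

\begin{document}

\title{Deep Weisfeiler Leman without Normal Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Grohe, Schweitzer and Wiebking proved that a polynomial-time Deep Weisfeiler
Leman (\DWL) isomorphism test for a class of structures yields a polynomial-time
\DWL-computable complete invariant. For classes of graphs closed under colouring,
this gives polynomial-time canonisation. Their proof takes the test through three
successive normal forms.

We give a direct proof. The structure that the test builds from two inputs is
described by matrices whose rows come from the first input and whose columns come
from the second. Two rows that agree in one column turn out to be equal. Merging
equal rows and equal columns therefore keeps the description small.
\end{abstract}

\section{Introduction}

An isomorphism test compares two graphs, whereas a complete invariant has to
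describe a single graph up to isomorphism. The following question asks whether
this makes a difference.

\begin{question}
Can a polynomial-time isomorphism test for a class of graphs be turned into a
polynomial-time complete invariant for that class?
\end{question}

The question matters for canonisation, because a complete invariant yields a
canonical form on every class closed under colouring~\cite{gur97}. For arbitrary
algorithms we know of no such reduction. Grohe, Schweitzer and
Wiebking~\cite{gsw} found one for \DWL, a model of computation that they showed
to have the expressive power of choiceless polynomial time with
counting~\cite{bgs}. The reduction is the main technical result of their paper.
Our aim is to prove it in a simpler way.

\subsection*{Isomorphism Tests and Normal Forms}

A \DWL-algorithm modifies a structure by adding pairs of vertices and by
contracting sets of vertices. All it sees of the structure is a summary of the
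Weisfeiler-Leman colouring. An isomorphism test $M$ works on a disjoint union
$A\uplus A'$, so a natural candidate for an invariant of $A$ is the run of $M$ on
$A\uplus A$. To show completeness, one wants to infer from the runs on $A\uplus A$
and $A'\uplus A'$ what happens on $A\uplus A'$. The obstacle is that $M$ may build
vertices that mix the two inputs, then pairs of those, and so on.

In~\cite{gsw}, mixed vertices are eliminated in stages. Algorithms are brought
into \emph{pure}, \emph{almost normalised} and \emph{normalised} form. These
simulations rest on separate analyses of the coherent configuration of a disjoint
union, of a contraction, and of an extension by mixed pairs (Theorem~7 and
Lemmas~8--12 there; we use the numbering of the arXiv version). Lichter and
Schweitzer~\cite{ls} extended the result to a logic with witnessed symmetric
choice. They also normalise the algorithm, and they describe mixed vertices by
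\emph{building plans}.

\subsection*{From Disjoint Unions to Products}

We treat all vertices alike, whether mixed or not. We grow a structure $B$ from
$A$ alone and a structure $B'$ from $A'$ alone, and we write the current structure
of $M$ as a quotient of a subset of $V(B)\times V(B')$.

\begin{exa}
Suppose that $M$ has built two vertices $x,y$ standing for the two bijections
from $\{a_1,a_2\}\subseteq V(A)$ to $\{b_1,b_2\}\subseteq V(A')$. Neither belongs
to one of the inputs. We describe them by the matrix whose entry at $(a,b)$ is the
bijection that maps $a$ to $b$:
\[
\begin{array}{c|cc}
 & b_1 & b_2\\ \hline
a_1 & x & y\\
a_2 & y & x
\end{array}
\]
\end{exa}

Such descriptions are closed under the operations of $M$. A contraction identifies
entries, and a pair of entries is addressed by a pair of rows and a pair of
columns. The only danger is that pairing squares the number of rows again and
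again. But when the rows form one colour class and the columns form one colour
class, two rows that agree in one column agree in all columns. A matrix then has
no more distinct rows, or columns, than distinct entries.

Several ingredients come from~\cite{gsw}: taking a run on $A\uplus A$ as the
invariant, computing on colours in place of vertices (Lemmas~3 and~9 there), and
representing a vertex by a set of mixed pairs whose redundant endpoints are merged
(proof of Lemma~11 there). Describing mixed vertices without creating them is
common to~\cite{gsw} and~\cite{ls}. Tensor products and quotients of coherent
configurations are standard~\cite{cp}, and decomposing relations on a product is
in the tradition of Feferman and Vaught~\cite{fv}.

What we add is the use of one quotient of a tensor product throughout the
computation. With it, we never need to determine the coherent configuration of a
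union, a pair extension or a contraction. The merging step, which in~\cite{gsw}
needs Lemmas~8--10 and an individualisation argument, becomes the one-line
equivalence~\eqref{eq:rows} below.

\subsection*{Main Results}

We prove Theorem~13 and Corollary~15 of~\cite{gsw} in full.

\begin{theo*}[Theorem~\ref{theo:inv}]
For every class of structures, the existence of a polynomial-time \DWL\
isomorphism test, of a polynomial-time \DWL-computable complete invariant, and of
a polynomial-time \DWL-distinguisher are equivalent.
\end{theo*}

\begin{cor*}[Corollary~\ref{cor:canon}]
A class of coloured graphs that is closed under colouring and has a
polynomial-time \DWL\ isomorphism test can be canonised in polynomial time.
\end{cor*}

We use no result of~\cite{gsw}. Besides the correctness of the Weisfeiler-Leman
algorithm, we rely only on Gurevich's theorem, and on that only for the corollary.
The equivalence of \DWL\ and choiceless polynomial time is a separate result
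of~\cite{gsw}, which we neither need nor reprove.

Sections~\ref{sec:prel} and~\ref{sec:dwl} fix the notation and the model.
Section~\ref{sec:pres} shows how to compute with quotients, and
Section~\ref{sec:prod} contains the simulation and the theorem. Two routine lemmas
are proved in the appendix.

\section{Preliminaries}\label{sec:prel}

\subsection*{Binary Relations and Structures}

For binary relations $R,S$ we write $R^{-1}$ for the converse, $R^+$ for the
transitive closure, and $RS$ for the concatenation
$\{(u,w)\mid\exists v\colon (u,v)\in R,\ (v,w)\in S\}$. The classes of
$R^\scc:=R^+\cap(R^+)^{-1}$ are the \emph{strongly connected components} of $R$.
We let $\diag(V):=\{(v,v)\mid v\in V\}$.

A \emph{structure} $A$ has a finite nonempty vertex set $V(A)$ and a binary
relation $E(A)$ for each symbol $E$ of its finite vocabulary. Symbols are binary
strings. We call $A$ \emph{connected} if the undirected graph formed by all its
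relations is connected. Structures with the same vocabulary have a disjoint union
$A\uplus A'$. A \emph{complete invariant} for a class $\CC$ is a map
$\CI\colon\CC\to\{0,1\}^*$ such that $\CI(A)=\CI(A')$ holds exactly if $A\cong A'$.

\subsection*{Coherent Configurations and the Weisfeiler-Leman Algorithm}

A \emph{coherent configuration} $K$ on $V$ is a partition of $V^2$ into named
\emph{colours} with three properties. The diagonal is a union of colours. The
converse of a colour is a colour. Finally, for all colours $R,S,T$, the
\emph{intersection number}
\[
q(R,S,T):=|\{w\mid (u,w)\in S,\ (w,v)\in T\}|
\]
is the same for all $(u,v)\in R$. The \emph{table} of $K$ lists the names of the
colours and, in unary, the intersection numbers. A \emph{fibre} is a set $P$ such
that $\diag(P)$ is a colour.

A \emph{$K$-relation} is a union of colours, and its \emph{code} is the list of
their names. A \emph{$K$-set} is a union of fibres; it is coded by its diagonal.

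\begin{lem}\label{lem:calc}
Let $K$ be a coherent configuration.
\begin{enumerate}
\item The $K$-relations are closed under Boolean operations, converse,
concatenation and transitive closure.
\item The domain and the codomain of a colour are fibres.
\item If $X$ is a $K$-relation, then all vertices of a fibre have the same number
of $X$-successors.
\end{enumerate}
The resulting codes and numbers, and the code of the diagonal, can be computed in
polynomial time from the table of $K$ and the codes of the arguments.
\end{lem}

In particular, the table and the code determine whether a $K$-relation is an
equivalence relation on its domain, and how many classes it has.

For relations $R$ on $V$ and $S$ on $V'$ we define the relation
\[
R\otimes S:=\bigl\{\bigl((a_1,b_1),(a_2,b_2)\bigr)\bigm|
(a_1,a_2)\in R,\ (b_1,b_2)\in S\bigr\}
\]
on $V\times V'$. The \emph{tensor product} $K\otimes K'$ of two coherent
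configurations has the colours $R\otimes S$, for $R$ a colour of $K$ and $S$ a
colour of $K'$. It is coherent, and its intersection numbers are the products of
those of $K$ and $K'$, since the two coordinates of a middle vertex are chosen
independently. Its fibres are the products of fibres.

The Weisfeiler-Leman algorithm (\WL) colours the pairs of vertices of a structure
$A$ by their \emph{signatures}. The first signature of $(u,v)$ records whether
$u=v$ and which relations contain $(u,v)$ and $(v,u)$. In each later round, the
signature consists of the current colour of $(u,v)$ and, for all current colours
$X,Y$, the number of $w$ with $(u,w)\in X$ and $(w,v)\in Y$. Colours are named by
the lexicographic ranks of their signatures. Once the partition is stable, it is
the coarsest coherent configuration $C(A)$ in which all relations of $A$ are
unions of colours~\cite{wl}.

The \emph{sketch} $D(A)$ consists of the vocabulary of $A$, the table of $C(A)$,
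and the codes of the relations of $A$.\footnote{In~\cite{gsw}, the final colour
names are fixed by a slightly different polynomial-time rule applied to these
data. Any such rule can be appended to the algorithm of Lemma~\ref{lem:pres}, so
the choice does not affect our arguments.} Its length is at least $|V(A)|$, and it
is polynomial in $|V(A)|$ and the length of the vocabulary.

\section{Deep Weisfeiler Leman}\label{sec:dwl}

We recall the model of~\cite{gsw}. A \emph{\DWL-algorithm} is a deterministic
Turing machine together with a \emph{cloud}, which stores a structure $B$.
Initially $B$ is the input. The machine cannot inspect $B$, but it receives $D(B)$
at the start and after each of the following operations. Here $X$ is a relation of
$B$ or a colour of $C(B)$. A \emph{fresh} relation is named by the first unused
string, and $\El,\Er$ are reserved symbols.

\paragraph*{$\addpair(X)$.} For each $(u,v)\in X$, a new vertex
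$\langle u,v\rangle$ is added. The pair $(u,\langle u,v\rangle)$ is put into $\El$
and $(v,\langle u,v\rangle)$ into $\Er$; these relations are introduced if they
are absent. The diagonal of the new vertices becomes a fresh relation.

\paragraph*{$\contract(X)$.} Each strongly connected component of $X$ is replaced
by one new vertex, and each relation by its image under this contraction. The
diagonal of the new vertices becomes a fresh relation.

\paragraph*{$\create(\pi)$.} The union of the set $\pi$ of colours becomes a fresh
relation.

\paragraph*{$\forget(E)$.} The relation $E$ is removed.

\medskip
After a $\create$, the first two operations can be applied to any $C(B)$-relation
whose code is known. The running time counts the steps of the machine and the
lengths of all sketches it receives. \emph{Polynomial time} on input $A$ means
polynomial in $|D(A)|$.

The \emph{transcript} of a run is the list of the sketches received. It determines
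everything that happens outside the cloud, including the output. Isomorphic inputs
have the same transcript.

\subsection*{Tests, Invariants and Distinguishers}

An algorithm \emph{decides isomorphism} on $\CC$ if, for all $A,A'\in\CC$ with the
same vocabulary, it accepts $A\uplus A'$ when $A\cong A'$ and rejects otherwise.
It \emph{computes} $\CI$ if on input $A\in\CC$ it halts with $\CI(A)$ on its work
tape. It is a \emph{distinguisher} for $\CC$ if its final sketches on any two
non-isomorphic members of $\CC$ differ.

As in~\cite{gsw}, we assume that the members of $\CC$ are connected. Otherwise
$V(A)^2$ is first added to each of them as a fresh relation. An algorithm with a
single input can add or remove this relation by itself.

\section{Presentations}\label{sec:pres}

Let $H$ be a structure and $K$ a coherent configuration on $V$. For $U\subseteq V$
and a surjection $f\colon U\to V(H)$, the \emph{pullback} of a relation $X$ on
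$V(H)$ is
\[
f^*X:=\{(x,y)\in U^2\mid (f(x),f(y))\in X\}.
\]
We call $f$ a \emph{presentation of $H$ over $K$} if its \emph{kernel}
$\kappa:=f^*\diag(V(H))$ and the pullbacks of all relations of $H$ are
$K$-relations. Then $U$, the domain of $\kappa$, is a $K$-set. The \emph{code} of
$f$ consists of the vocabulary of $H$ and the codes of these pullbacks, including
the kernel.

The next lemma says that \WL\ can be run on $H$ without seeing $H$.

\begin{lem}\label{lem:pres}
If $f$ is a presentation of $H$ over $K$, then the pullback of every colour of
$C(H)$ is a $K$-relation. The codes of these pullbacks and the sketch $D(H)$ can
be computed in polynomial time from the table of $K$ and the code of $f$.
\end{lem}

\begin{proof}
We follow \WL\ on $H$ and maintain the code of $f^*X$ for each current colour $X$.
The first signature of $(f(x),f(y))$ depends only on the $K$-colour of $(x,y)$,
and it can be read off the code of $f$.

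Consider a later round. For a colour $S\subseteq U^2$ of $K$, all $z$ in the
codomain of $S$ have $\kappa$-classes of the same size $m(S)$, which we compute by
Lemma~\ref{lem:calc}. Let $(x,y)\in U^2$ have $K$-colour $R$, and let $X,Y$ be
current colours of $H$. We count each $w\in V(H)$ through its preimages $z$,
giving each the weight $1/|f^{-1}(w)|$. This yields
\begin{equation}\label{eq:count}
\bigl|\{w\mid (f(x),w)\in X,\ (w,f(y))\in Y\}\bigr|
=\sum_{S\subseteq f^*X}\ \sum_{T\subseteq f^*Y}\frac{q(R,S,T)}{m(S)},
\end{equation}
where $S,T$ range over colours of $K$. So the new signature of $(f(x),f(y))$ again
depends only on $R$ and can be computed. Since $f$ is onto, we obtain all
signatures of this round, and hence the names and pullbacks of the new colours.

The number of rounds is bounded by the number of colours of $K$. At the end,
\eqref{eq:count} gives the intersection numbers of $C(H)$, and a colour $X$ lies
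in $E(H)$ exactly if $f^*X\subseteq f^*E(H)$.
\end{proof}

\subsection*{Extending the Cloud}

A cloud $B^+$ \emph{extends} $B$ if $V(B)$ is a $C(B^+)$-set with a known code and
$E(B)=E(B^+)\cap V(B)^2$ for all symbols $E$ of $B$. In this case the identity on
$V(B)$ is a presentation of $B$ over $C(B^+)$. By Lemma~\ref{lem:pres}, every
$C(B)$-relation is then a $C(B^+)$-relation, and its code can be translated. We
make such translations without further mention.

\begin{lem}\label{lem:ext}
With at most four operations and in polynomial time, a \DWL-algorithm can extend
its cloud $B$ in either of the following ways, and obtain the codes of
$\lambda,\rho$ or $\gamma$, respectively.
\begin{enumerate}
\item\label{ext:pair} Given a $C(B)$-set $W$, add a vertex
$\langle a_1,a_2\rangle$ for all $a_1,a_2\in W$. Here $\lambda$ and $\rho$ relate
$\langle a_1,a_2\rangle$ to $a_1$ and to $a_2$, respectively.
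\item\label{ext:class} Given a $C(B)$-relation $e$ that is an equivalence relation
on a set $P$, add a vertex $[a]_e$ for each class. Here
$\gamma:=\{([a]_e,a)\mid a\in P\}$. The cloud never exceeds $2|V(B)|$ vertices in
the process.
\end{enumerate}
\end{lem}

\begin{proof}
Both $\create$ and $\addpair$ produce extensions; after $\addpair$, the old
vertices are those not marked by the fresh relation. For Part~\ref{ext:pair},
apply $\addpair$ to $W^2$. Then $\lambda^{-1}$ and $\rho^{-1}$ consist of the
pairs in $\El$ and $\Er$ that end in new vertices.

For Part~\ref{ext:class}, apply $\addpair$ to $\diag(P)$, let $\lambda$ be as
before, and apply $\contract$ to $\lambda e\lambda^{-1}$. The components are the
copies of the classes of $e$. No old vertex is contracted, so the result extends
$B$, and $\gamma^{-1}$ consists of the pairs in $\El$ that end in new vertices.
\end{proof}

\section{Deep Weisfeiler Leman on Products}\label{sec:prod}

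Given a \DWL-algorithm $M$, we construct an algorithm $N$ that has the single
input $A$ and simulates $M$ on $A\uplus A$. The point is that the same simulation
is correct for $A\uplus A'$ whenever $N$ cannot tell $A'$ from $A$.

Call $A'$ a \emph{twin} of $A$ if $N$ receives the same sketches on $A'$ as on $A$
up to the end of the part of the computation under discussion. Thus $A$ is always
its own twin. Let $B$ and $B'$ be the clouds of $N$ on $A$ and on a twin $A'$. A
code stored by $N$ denotes a relation or set $X$ in $B$ and a corresponding one,
written $X'$, in $B'$. The algorithm changes its cloud only through
Lemma~\ref{lem:ext}, and each such step has the stated effect on both $B$ and
$B'$. We put
\[
K:=C(B)\otimes C(B').
\]
As $D(B)=D(B')$, the algorithm can compute the table of $K$ from $D(B)$ alone.

Let $H$ be a structure that depends on $A'$; it will be the cloud of $M$ on
$A\uplus A'$. We say that $N$ \emph{holds} $H$ if it has stored a string that, for
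every twin $A'$, is the code of a presentation of $H$ over $K$. When the clouds
are extended, each old colour $R\otimes S'$ becomes a union of new colours, so $N$
continues to hold $H$.

The following lemma is the key step. It makes the number of rows and columns in
use linear in the size of $H$, however large $B$ may be.

\begin{lem}\label{lem:small}
Suppose that $N$ holds $H$, and let $n:=|V(H)|$. With at most $2n$ uses of
Lemma~\ref{lem:ext}.\ref{ext:class}, it can add a set $W$ of at most $2n$ vertices
to $B$ and pass to a presentation of $H$ whose domain lies in $W\times W'$.
\end{lem}

\begin{proof}
Let $f\colon U\to V(H)$ be the given presentation, with kernel $\kappa$. The set
$U$ is a union of fibres of $K$. If the images of two of them meet, then $\kappa$
contains a colour that has one as its domain and the other as its codomain, so the
images are equal. Using the code of $\kappa$, the algorithm selects the first
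fibre for each image. This gives fibres
$P_1\times Q_1',\ldots,P_k\times Q_k'$ whose images partition $V(H)$. Let
$n_1,\ldots,n_k$ be the sizes of the images, so that $k\le\sum_i n_i=n$.

View the restriction of $f$ to $P_i\times Q_i'$ as a matrix. Let $a_1,a_2\in P_i$,
and let $R$ be the colour of $(a_1,a_2)$. For every $b\in Q_i'$, the pair
$((a_1,b),(a_2,b))$ has the colour $R\otimes\diag(Q_i')$. Hence
\begin{equation}\label{eq:rows}
f(a_1,b)=f(a_2,b)\iff R\otimes\diag(Q_i')\subseteq\kappa .
\end{equation}
The right-hand side does not depend on $b$, so two rows that agree in one column
are equal. Equality of rows is therefore an equivalence relation $e_i$ on $P_i$
with at most $n_i$ classes. By~\eqref{eq:rows}, it is a $C(B)$-relation whose code
$N$ can compute. In the same way, $N$ computes the code of the equality of
columns, an equivalence relation $d_i'$ on $Q_i'$ with at most $n_i$ classes. Its
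counterpart $d_i$ on $Q_i$ has as many classes as $d_i'$.

Now $N$ applies Lemma~\ref{lem:ext}.\ref{ext:class} to each of
$e_1,d_1,\ldots,e_k,d_k$, obtaining relations
$\gamma_1,\eta_1,\ldots,\gamma_k,\eta_k$. These $2k$ steps add disjoint sets of
vertices, whose union $W$ has size at most $2n$. The rule
\[
g\bigl([a]_{e_i},[b]_{d_i'}\bigr):=f(a,b)
\qquad(1\le i\le k,\ a\in P_i,\ b\in Q_i')
\]
gives a well-defined map from a subset of $W\times W'$ onto $V(H)$. With
$\Gamma:=\bigcup_i\gamma_i\otimes\eta_i'$ we have
$g^*X=\Gamma\,(f^*X)\,\Gamma^{-1}$ for every relation $X$ on $V(H)$. By
Lemma~\ref{lem:calc}, $g$ is a presentation whose code $N$ can compute.
\end{proof}

\begin{lem}\label{lem:step}
Suppose that $N$ holds $H$, let $n:=|V(H)|$, and let $H^+$ arise from $H$ by a
given operation. With at most $2n+1$ uses of Lemma~\ref{lem:ext}, which add at
most $2n+4n^2$ vertices to $B$, the algorithm $N$ can come to hold $H^+$.
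\end{lem}

\begin{proof}
Let $f\colon U\to V(H)$ be the presentation, with kernel $\kappa$. By
Lemma~\ref{lem:pres}, $N$ knows the pullbacks of all colours of $C(H)$. So for
$\create$ and $\forget$ it keeps $f$ and just edits the code. In the other two
cases we define a new surjection $g$ and express its pullbacks by the operations
of Lemma~\ref{lem:calc}.

\smallskip
\emph{Case 1: $\contract(X)$.}
Let $Y:=f^*X$. Pullback commutes with intersection and converse and, as $f$ is
onto, with concatenation. Thus $f^*(X^\scc)=Y^\scc$. Let $g$ be $f$ followed by
the contraction map. Its kernel is $\kappa_1:=\kappa\cup Y^\scc$. For each old
symbol $E$ we have $g^*E(H^+)=\kappa_1\,(f^*E(H))\,\kappa_1$, and the fresh
relation pulls back to $Y^\scc$.

\smallskip
\emph{Case 2: $\addpair(X)$.}
By Lemma~\ref{lem:small} we may assume that $U\subseteq W\times W'$ with
$|W|\le 2n$. Let $Y:=f^*X$. The algorithm applies
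Lemma~\ref{lem:ext}.\ref{ext:pair} to $W$. The points
$z=(\langle a_1,a_2\rangle,\langle b_1,b_2\rangle)$ with two new coordinates
correspond bijectively to the pairs of points
\[
z_1=(a_1,b_1),\qquad z_2=(a_2,b_2)
\]
of $W\times W'$. The maps $z\mapsto z_1$ and $z\mapsto z_2$ have the graphs
$\Lambda:=\lambda\otimes\lambda'$ and $\Pi:=\rho\otimes\rho'$. Let $Z$ be the set
of all $z$ with $(z_1,z_2)\in Y$. Then $\diag(Z)$ is the diagonal part of
$\Lambda Y\Pi^{-1}$.

Extend $f$ to a map $g$ on $U\cup Z$ by $g(z):=\langle f(z_1),f(z_2)\rangle$. This
map is onto $V(H^+)$. The relations
\[
\ell:=\diag(Z)\,\Lambda\,\kappa
\qquad\text{and}\qquad
r:=\diag(Z)\,\Pi\,\kappa
\]
join $z\in Z$ to all preimages of $f(z_1)$ and of $f(z_2)$, respectively. So the
fresh relation pulls back to $\varepsilon:=\ell\ell^{-1}\cap rr^{-1}$, and the
kernel of $g$ is $\kappa\cup\varepsilon$. The pullback of $\El$ gains $\ell^{-1}$,
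that of $\Er$ gains $r^{-1}$, and all others are unchanged.
\end{proof}

Apart from the uses of Lemma~\ref{lem:ext}, both lemmas only manipulate codes.
This takes time polynomial in the lengths of the sketches and codes involved.

\begin{lem}\label{lem:sim}
For every \DWL-algorithm $M$ there is a \DWL-algorithm $N$ such that the following
holds whenever $M$ halts on $A\uplus A$ in time $t$.
\begin{enumerate}
\item $N$ halts on $A$ in time $t^{O(1)}$.
\item If $N$ has the same transcript on $A'$ as on $A$, then $M$ has the same
transcript on $A\uplus A'$ as on $A\uplus A$.
\end{enumerate}
\end{lem}

\begin{proof}
First $N$ adds a single vertex $o$ by applying
Lemma~\ref{lem:ext}.\ref{ext:class} to $V(A)^2$. Put $f(a,o'):=a$ for $a\in V(A)$
and $f(o,b):=b$ for $b\in V(A')$. The pullback of $E(A\uplus A')$ is
\[
\bigl(E(A)\otimes\diag(\{o'\})\bigr)\cup\bigl(\diag(\{o\})\otimes E(A')\bigr),
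\]
and the kernel has the same form. So $N$ holds $A\uplus A'$.

From then on, $N$ runs the Turing machine of $M$ on its work tape. When $M$
expects a sketch, $N$ computes it by Lemma~\ref{lem:pres}. When $M$ executes an
operation, $N$ applies Lemma~\ref{lem:step}. When $M$ halts, so does $N$.

By induction on the number of operations, $N$ holds the cloud of $M$ on
$A\uplus A'$, and the sketches it has passed to $M$ are those that $M$ receives on
$A\uplus A'$. This is true for every twin $A'$. In particular it is true for $A$,
so $N$ halts. An input $A'$ with the same transcript as $A$ is a twin throughout,
which proves the second claim.

On $A\uplus A$, the algorithm $M$ executes at most $t$ operations, and each of its
clouds has at most $t$ vertices and a vocabulary of length at most $t$. Hence $N$
executes $O(t^2)$ operations, and its cloud always has $O(t^3)$ vertices. All
sketches, tables and codes thus have length $t^{O(1)}$, and the first claim
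follows.
\end{proof}

The passage from one input to two is routine. One runs the given algorithm on both
components at once, for as long as they look alike.

\begin{lem}\label{lem:both}
For every \DWL-algorithm $N$ that runs in polynomial time on $\CC$ there is a
\DWL-algorithm that runs in polynomial time on the inputs $A_1\uplus A_2$ with
$A_1,A_2\in\CC$, accepts if $A_1\cong A_2$, and rejects if the transcripts of $N$
on $A_1$ and $A_2$ differ.
\end{lem}

\begin{theo}\label{theo:inv}
For every class $\CC$ of structures, the following are equivalent.
\begin{enumerate}
\item\label{e:iso} A polynomial-time \DWL-algorithm decides isomorphism on $\CC$.
\item\label{e:inv} A polynomial-time \DWL-algorithm computes a complete invariant
for $\CC$.
\item\label{e:dis} A polynomial-time \DWL-algorithm is a distinguisher for $\CC$.
\end{enumerate}
\end{theo}

\begin{proof}
The final sketch of a distinguisher is a complete invariant, so \ref{e:dis}
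implies~\ref{e:inv}. For the converse, compute the invariant $\CI(A)$ and forget
all relations. Then go through the bits of $\CI(A)$, creating the full relation
for each $1$ and the empty relation for each $0$. The new symbols appear in a
fixed order, so the final sketch determines $\CI(A)$.

An algorithm that computes a complete invariant has different transcripts on
non-isomorphic members of $\CC$. Thus \ref{e:inv} implies~\ref{e:iso} by
Lemma~\ref{lem:both}.

Finally, assume~\ref{e:iso}. Let $M$ be the test, let $N$ be given by
Lemma~\ref{lem:sim}, and let $\CI(A)$ be the transcript of $N$ on $A$. We compute
$\CI(A)$ by running $N$ and recording the sketches. This takes polynomial time,
since $|D(A\uplus A)|$ is polynomial in $|D(A)|$. Isomorphic inputs have the same
transcript. Conversely, let $A,A'\in\CC$ with $\CI(A)=\CI(A')$. Then $M$ has the
same transcript on $A\uplus A'$ as on $A\uplus A$. It accepts the latter input and
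therefore also the former, so $A\cong A'$.
\end{proof}

A \emph{coloured graph} is a structure with one edge relation and any number of
relations contained in the diagonal. A class $\CG$ of coloured graphs is
\emph{closed under colouring} if replacing these diagonal relations by any others
never leads out of $\CG$. A \emph{canonical form} maps each member of $\CG$ to an
isomorphic copy, and isomorphic members to the same copy.

\begin{theo}[Gurevich~\cite{gur97}]
If a class of coloured graphs is closed under colouring and has a polynomial-time
computable complete invariant, then it has a polynomial-time computable canonical
form.
\end{theo}

An ordinary Turing machine can execute a \DWL-algorithm with polynomial overhead,
by storing the cloud and running \WL\ on it. So we obtain the following.

\begin{cor}\label{cor:canon}
If a class of coloured graphs is closed under colouring and a polynomial-time
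\DWL-algorithm decides isomorphism on it, then it has a polynomial-time computable
canonical form.
\end{cor}

\begin{rem}
Lemma~\ref{lem:sim} assumes nothing about $t$. Any \DWL\ isomorphism test that
takes time $t$ on $A\uplus A$ therefore gives a complete invariant that takes time
$t^{O(1)}$ on $A$. No padding argument is needed for larger time bounds.
\end{rem}

\section{Concluding Remarks}

The reduction from complete invariants to \DWL\ isomorphism tests comes down to
two observations. By~\eqref{eq:count}, \WL\ can be run on a quotient of a tensor
product from the tables of the factors. By~\eqref{eq:rows}, the factors can be
kept linear in the size of the quotient. We have not examined whether the same
approach shortens the proof for witnessed symmetric choice in~\cite{ls}.

\appendix

\section{Proof Omitted from Section~\ref{sec:prel}}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:calc}}]
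Boolean operations act directly on codes. For colours $S,T$, the relation $ST$ is
the union of the colours $R$ with $q(R,S,T)>0$, and concatenation distributes over
unions. Iterating $X\leftarrow X\cup XX$ gives the transitive closure in at most
as many rounds as there are colours.

A colour $R$ lies in the diagonal exactly if $RS\subseteq S$ for all colours $S$.
For the backward direction, take $(u,v)\in R$ and let $S$ be the colour of
$(v,v)$; then $(u,v)\in S$, so $u=v$. The converse of $R$ is the only colour $S$
for which $RS$ meets the diagonal.

Let $P$ be a fibre. If one pair of $R$ starts in $P$, then $q(R,\diag(P),R)>0$,
so all pairs of $R$ do. Every vertex of $P$ has exactly $q(\diag(P),R,R^{-1})$
successors in $R$. So the domain of $R$ is a whole fibre, and by symmetry so is
the codomain. Summing over the colours $R\subseteq X$ gives the number of
$X$-successors.
\end{proof}

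\section{Proof Omitted from Section~\ref{sec:prod}}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:both}}]
Let $B_1,B_2$ be the current clouds of $N$ on $A_1,A_2$. We maintain a cloud $G$
whose connected components, the \emph{sides}, are $V(B_1)$ and $V(B_2)$. We also
keep a dictionary that assigns to each symbol $E$ in use by $N$ an unreserved
symbol of $G$ denoting $E(B_1)\cup E(B_2)$. Initially, its entries are copies of
the input relations, made with $\create$.

In each round we use Lemma~\ref{lem:calc} to compute the connectivity relation
$Z=V(B_1)^2\cup V(B_2)^2$. We check that every colour $R\subseteq Z$ of $C(G)$
meets both sides, that is, $ZRZ=Z$, and we reject if this fails. It never fails
when $A_1\cong A_2$. Indeed, the input then has an automorphism that exchanges the
sides, each operation carries it to such an automorphism of the next cloud, and
automorphisms preserve colours.

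Suppose that the check succeeds. The colours inside $Z$ restrict to coherent
configurations $K_1$ on $V(B_1)$ and $K_2$ on $V(B_2)$. Both inherit their table
from $C(G)$, because a colour inside $Z$ never leads to the other side. The
identity is a presentation of $B_i$ over $K_i$, with the same code for $i=1,2$. So
Lemma~\ref{lem:pres} shows that $D(B_1)=D(B_2)$ and computes this sketch. For each
colour $X$ in the sketch, it also gives the code in $G$ of the union of the two
colour classes named $X$.

Hence $N$ takes the same next action on both inputs. If it halts, we accept; its
two transcripts are then equal. If it executes $\addpair$, $\contract$ or
$\create$, we apply this operation to the union of its two arguments and enter the
fresh relation into the dictionary. After $\addpair$, we also use $\create$ to add
the new pairs of $\El$ and $\Er$ to the entries for these symbols. If $N$ executes
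$\forget$, we only delete the entry, so the sides stay connected.

There is one round for each sketch that $N$ receives. The cloud $G$ has
$|V(B_1)|+|V(B_2)|$ vertices and gains $O(1)$ relations per round, so the running
time is polynomial.
\end{proof}

\end{document}
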